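# Fair packing from Jensen's and Hölder's inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diakonikolas, Fazel and Orecchia proved that α-fair packing can be solved to relative error ε in a width-independent number of distributed rounds. Their proof uses three update rules and three separate convergence arguments. We give a one-page proof with one update rule and one lemma, using only the Jensen, Hölder and power-mean inequalities. The bounds improve to $\lceil \ln(2m)/\varepsilon\rceil$ iterations for every $\alpha\ge1$ and $\lceil 4\ln(2m)\ln(2n)/\varepsilon^2\rceil$ for every $\alpha<1$. An independent appendix gives a short proof for their original iteration as well.

## 1. The theorem and its history

Let $A\in\mathbb R_{\ge0}^{m\times n}$ have no zero row or column. Its width $\rho$ is the ratio of its largest entry to its smallest nonzero entry. For $\alpha\ge0$, the *α-fair packing problem* is

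$$\max\{f(x): Ax\le \mathbf 1,\ x\ge0\},\qquad f(x)=\begin{cases}\sum_j x_j^{1-\alpha}/(1-\alpha),&\alpha\ne1,\\ \sum_j\ln x_j,&\alpha=1.\end{cases}$$

Let $x^*$ be an optimal solution, and write $S(x)=\sum_j x_j^{1-\alpha}$. Thus $S(x^*)=(1-\alpha)f(x^*)$ if $\alpha\neq1$, and $S(x^*)=n$ if $\alpha=1$. Powers and quotients of vectors are taken coordinatewise.

In the distributed model, agent $j$ controls $x_j$ and knows the global parameters and column $j$ of $A$. In each round it learns the loads $(Ax)_i$ of the constraints with $A_{ij}>0$.

**Main theorem of [DFO]** (Theorem 3.3 there). *Let $0<\varepsilon\le\min\{\frac12,\frac1{10|\alpha-1|}\}$. A distributed algorithm, doing work linear in the number of nonzeros of $A$ per iteration, returns a feasible $x$ with*
$$f(x^*)-f(x)=O(\varepsilon S(x^*)).$$
*Its iteration count is given in the middle column below, where $\Lambda=\log(mn\rho/\varepsilon)$.*

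| Range | [DFO] | This paper |
|---|---|---|
| $0\le\alpha<1$ | $O\Big(\frac{\Lambda\log(n\rho)}{(1-\alpha)^3\varepsilon^2}\Big)$ | $\Big\lceil\frac{4\ln(2m)\ln(2n)}{\varepsilon^2}\Big\rceil$ |
| $\alpha=1$ | $O\Big(\frac{\Lambda^3}{\varepsilon^2}\Big)$ | $\Big\lceil\frac{\ln(2m)}{\varepsilon}\Big\rceil$ |
| $\alpha>1$ | $O\Big(\max\Big\{\frac{\alpha^3\Lambda\log(1/\varepsilon)}{\varepsilon},\frac{\Lambda\log\frac1{\varepsilon(\alpha-1)}}{\varepsilon(\alpha-1)}\Big\}\Big)$ | $\Big\lceil\frac{\ln(2m)}{\varepsilon}\Big\rceil$ |

### Previous results

Marašević, Stein and Zussman [MSZ] gave the first width-independent algorithm for all $\alpha$. It works in a more restrictive, stateless model and needs $\tilde O(\varepsilon^{-5})$ or $\tilde O(\varepsilon^{-4})$ rounds, depending on $\alpha$.

The proof in [DFO] is the only one I know for the whole theorem above. It runs through eighteen numbered statements. It uses a barrier, truncated gradients, Hessian estimates and three approximate duality gaps, and for $\alpha>1$ also approximate complementary slackness.

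Two special cases have been treated further.

- For $\alpha=1$, Criado, Martínez-Rubio and Pokutta [CMP] obtain $\tilde O(1/\varepsilon)$ rounds, independent of $\rho$, by coupling gradient and mirror descent. Their bound has three logarithmic factors, and they leave $\alpha\ne1$ for future work.
- For $\alpha=0$, the packing LP, $\tilde O(\varepsilon^{-2})$ rounds were known; see [DO] and its references. Diakonikolas and Kornowski [DK] recently obtained $\tilde O(1/\varepsilon)$ parallel depth using mirror-prox with an inner solver. That result is stated for the parallel matrix–vector model, and we do not match it.

### What is new

Sections 2 and 3 prove the theorem in the same model, with the bounds in the right-hand column, using a simpler algorithm. The proof needs no truncation, Taylor expansion, step-size condition or duality. To my knowledge, the bound $O(\log m/\varepsilon)$ is new for every $\alpha\geq1$.

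The main idea is a choice of potential. The approximation ratio of $x$ is a weighted power mean of $x^*/x$ of order $\alpha-1$. We track the same mean of order $\alpha$, and Hölder's inequality makes it telescope.

The theorem in [DFO] is phrased for a particular algorithm, FairPacking. The appendix proves the guarantee for that algorithm too, after correcting three misprints. The main proof does not depend on the appendix.

### Credit for ideas

Replacing the constraints by a high power of the loads is standard; see [DFO, JLT]. Decoupling the coordinates by Jensen's inequality is the device behind the multiplicative updates of De Pierro [DP] and Lee and Seung [LS]. Telescoping a logarithmic distance to the optimum goes back to Arimoto [Ar], and is familiar from proportional response dynamics [BDX, CCT]. The starting point and the final local rescaling are standard in work on packing LPs.

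## 2. The algorithm

Start from $x^0_j=1/\max_iA_{ij}$. For $k=0,\dots,K-1$, set $x^{k+1}=T_{q_k}(x^k)$, where

$$T_q(x)_j=\left(\frac{x_j^{\,q}}{\sum_iA_{ij}(Ax)_i^{\,q}}\right)^{1/(q+\alpha)}.$$

Return
$$\hat x_j=\frac{x^K_j}{\max_{i:A_{ij}>0}(Ax^K)_i}.$$

Each step, including the final rescaling, uses one round of local loads and linear work.

For $x>0$, let $M(x)=(S(x)/n)^{1/(1-\alpha)}$ be the power mean of order $1-\alpha$. For $\alpha=1$, let $M$ be the geometric mean. Maximizing $f$ is the same as maximizing $M$.

**Theorem 1.** *Let $K\geq1$. The output $\hat x$ is feasible, and $\theta=\ln\big(M(x^*)/M(\hat x)\big)$ satisfies the following bounds.*

*(a) If $\alpha\ge1$ and $q_k=k$, then $\theta\le\dfrac{\ln m}{K}$.*

*(b) If $0\le\alpha<1$ and $q_k=q>0$ is constant, then $\theta\le\dfrac{\ln m}{q+1}+\dfrac{q\ln n}{K+q}$.*

**Theorem 1 implies the main theorem.** Take $K$ from the right-hand column of the table, and in case (b) take $q=2\ln(2m)/\varepsilon$. Then $\theta\le\varepsilon$. For every $\alpha$, the definition of $M$ gives

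$$f(x^*)-f(\hat x)=S(x^*)\int_0^\theta e^{(\alpha-1)s}\,ds\le e^{1/10}\,\varepsilon S(x^*).$$

## 3. The proof

Assume $\alpha>0$. The case $\alpha=0$ will follow by continuity.

**Normalization.** Multiplying $x$ by a positive scalar changes neither $T_q(x)$ nor the output. So in the analysis we may rescale each iterate freely. Given $x>0$ and $q\ge0$, put

$$p=q+1,\qquad z=T_q(x),\qquad x^+=z/S(z)^{1/p}.$$

Then $S(x^+)=S(z)^{(q+\alpha)/p}$, so $z^{q+\alpha}=S(x^+)\,(x^+)^{q+\alpha}$. The update therefore reads

$$\sum_iA_{ij}(Ax)_i^q=\frac{x_j^q}{S(x^+)\,(x_j^+)^{q+\alpha}}.\tag{1}$$

From now on, each iterate is the point $x^+$ obtained from its predecessor.

**The potential.** Fix any vector $u>0$, and consider the probability weights $w_j=u_j^{1-\alpha}/S(u)$. Write $[t]_s=(\sum_jw_jt_j^s)^{1/s}$ for the weighted power mean, which is the weighted geometric mean when $s=0$. Define

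$$E(x)=\ln\,[u/x]_{\alpha-1},\qquad D(x)=\ln\,[u/x]_{\alpha}.$$

Substituting the weights gives the equality below, and the power-mean inequality gives the inequality:

$$\ln\frac{M(u)}{M(x)}=E(x)\le D(x).\tag{2}$$

**Lemma 2.** *For all $x,u>0$ and $q\ge0$,*

$$\|Ax^+\|_{q+1}\le1,\tag{3}$$

$$(q+\alpha)D(x^+)+(1-\alpha)E(x^+)\le qD(x)+\ln\langle Au,(Ax)^q\rangle.\tag{4}$$

*Proof.* Jensen's inequality with weights $A_{ij}x_j/(Ax)_i$ gives

$$(Ax^+)_i^p\le(Ax)_i^q\sum_jA_{ij}x_j\,(x_j^+/x_j)^p.\tag{5}$$

Sum over $i$ and use (1). The right side becomes $\sum_j(x_j^+)^{1-\alpha}/S(x^+)=1$, which proves (3).

Next put $t=u/x$ and $\tau=u/x^+$, and factor

$$\tau^\alpha=(t^\alpha)^{\frac q{q+\alpha}}\,\big(\tau^{q+\alpha}/t^q\big)^{\frac\alpha{q+\alpha}}.$$

Hölder's inequality, followed by (1), gives

$$[\tau]_\alpha^{q+\alpha}\le[t]_\alpha^q\sum_jw_j\frac{\tau_j^{q+\alpha}}{t_j^q}=[t]_\alpha^q\;\frac{S(x^+)}{S(u)}\;\langle Au,(Ax)^q\rangle.$$

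Take logarithms. Since $\ln\big(S(x^+)/S(u)\big)=(\alpha-1)E(x^+)$, this is (4). ∎

**Proof of Theorem 1.** The output is feasible because

$$(A\hat x)_i\le\sum_jA_{ij}x_j^K/(Ax^K)_i=1.$$

By (3) we have $Ax^K\le\mathbf 1$, so $\hat x\ge x^K$ and $E(\hat x)\le E(x^K)$. It suffices to bound $E(x^K)$ for every feasible $u>0$, since we can then let $u\to x^*$.

*(a)* Since $\alpha\ge1$ and $E\le D$, inequality (4) with $q=k$ and $Au\le\mathbf 1$ gives

$$(k+1)D(x^{k+1})\le kD(x^k)+\ln\sum_i(Ax^k)_i^k.$$

For $k=0$ the last sum equals $m$. For $k\ge1$ it is at most $1$, by (3) for the preceding step. Hence $KE(x^K)\le KD(x^K)\le\ln m$.

*(b)* Rescale the starting point to $x^0_j=1/(nm^{1/p}\max_iA_{ij})$. Then $\|Ax^k\|_p\le1$ for all $k\geq 0$, so Hölder's inequality gives $\langle Au,(Ax^k)^q\rangle\le\|Au\|_p$. Using $\alpha E\le \alpha D$ in (4), we get, for every $u>0$,

$$E(x^{k+1})+qD(x^{k+1})\le qD(x^k)+\ln\|Au\|_p.\tag{6}$$

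First take $u=x^k$. The right side is at most $0$, so (2) gives $E(x^{k+1})\le0$. That is, $M(x^{k+1})\ge M(x^k)$.

Now take any feasible $u>0$. We have just shown that $E(x^k)$ is nonincreasing in $k$. Feasibility gives $\|Au\|_p\le m^{1/p}$ and $u_j/x_j^0\le nm^{1/p}$, so $D(x^0)\le\ln n+(\ln m)/p$. Summing (6) over $k<K$ yields

$$(K+q)E(x^K)\le KE(x^K)+qD(x^K)\le q\ln n+(K+q)\frac{\ln m}{p}.$$

This is the claimed bound.

Finally, fix $q>0$, $K$ and a feasible $u>0$. The output $\hat x$ and the quantity $\ln(M(u)/M(\hat x))$ are continuous in $\alpha\in[0,1)$. The bound does not depend on $\alpha$, so it also holds at $\alpha=0$. ∎

This completes the proof of the main theorem.

---

## Appendix. The original iteration

This appendix is for readers who want the guarantee for FairPacking itself. From Section 3 it uses only inequality (5), which holds for any two positive vectors.

As in [DFO], scale the nonzero entries of $A$ into $[1,\rho]$, so that feasible points satisfy $x\le\mathbf 1$. We exclude the trivial one-variable problem and assume $n\ge2$. Take $\varepsilon$ as in the main theorem, and put

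$$L=\ln\frac{4mn\rho}{\varepsilon},\quad q=\frac{4(1+\alpha)L}{\varepsilon},\quad p=q+1,\quad C=(1+\varepsilon/2)^q,\quad\eta=\frac1{4(q+\alpha)}.$$

Our $q$ is their $1/\beta$. Note that $q\ge16(1+\alpha)$ and $e^{(1+\alpha)L}\le C\le e^{2(1+\alpha)L}$. Define

$$r_j=Cx_j^\alpha\sum_iA_{ij}(Ax)_i^q,\qquad g_j=\min\{r_j-1,1\},\qquad\ell(t)=\int_1^ts^{-\alpha}\,ds.$$

Multiplying $x_j$ by $t$ changes $f$ by $x_j^{1-\alpha}\ell(t)$. In the original variables, FairPacking makes steps $x_j^+=t_jx_j$ as follows.

**For $\alpha\ge1$.** Start at $x_j^0=(1-\varepsilon)/(n\rho)$, choose $t_j$ so that $\ell(t_j)=-\eta g_j$, and return $x^K$. With $\mu=\min\{\alpha-1,1\}$, the number of steps is

$$K=\Big\lceil \frac{10q}{\varepsilon}\ln^2\frac{8mn\rho}{\varepsilon}\Big\rceil\quad(\alpha=1),\qquad K=\Big\lceil\frac{800(1+\alpha)^2q}{\mu}\ln\frac{n\rho}{\varepsilon\mu}\Big\rceil\quad(\alpha>1).$$

**For $\alpha<1$.** Put
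$$\delta=\frac{(1-\alpha)^2\varepsilon}{4\ln(n\rho/(1-\varepsilon))}\le\frac{(1-\alpha)^2\varepsilon}2,\qquad\kappa=\frac{\delta\eta}4,\qquad K=\Big\lceil\frac2{(1-\alpha)\kappa}\Big\rceil.$$
Write $v=x^{-\delta}$. Start at $v_j^0=e^{\varepsilon/4}$, update by $v^+=v+\kappa g$, and return $x^{K-1}$. Here $x_j^0\le(1-\varepsilon)/(n\rho)$.

**Three misprints in [DFO].**

1. For $\alpha=1$, the pseudocode's initialization has $\exp$ in place of $\log$.
2. For $\alpha<1$, it initializes $z=v-\mathbf 1$ at $e^{\varepsilon/4}$. The intended value is $e^{\varepsilon/4}-1$, as derived in their Proposition 4.1.
3. For $\alpha>1$, the factor $\log(1/\varepsilon)$ in their Theorem 3.3 should be $\log(n\rho/\varepsilon)$, as in their introduction. To see that a correction is needed, take $A=I$, $\alpha=2$ and fixed $\varepsilon$. By (7) below, after $O(\log n)$ steps FairPacking still has $x_j=O(1/n)$, whereas $x^*=\mathbf 1$.

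Theorem 1 meets even the uncorrected bound.

**Proposition 3.** *All iterates of FairPacking are feasible, and its output has error $O(\varepsilon W)$, where $W=S(x^*)$. For $\alpha>1$, this accuracy holds at every step $k\geq K_0$, where*
$$K_0=\frac{288q}{\mu}\Big((\alpha-1)\ln(2n\rho)+\ln\frac1{\varepsilon(\alpha-1)}\Big)\le K.$$

The counts $K$ for $\alpha\le1$ and $K_0$ for $\alpha>1$ are within the corrected bounds of [DFO].

*Proof.* Put $\gamma=4\eta/3$ and $\delta=0$ if $\alpha\ge1$. Put $\gamma=\eta/3$ if $\alpha<1$. In both cases $\gamma\le\frac1{3(q+\alpha)}\le\frac1{48}$.

In the cases $\alpha<1$, $\alpha=1$ and $\alpha>1$, the quantity $-\ln t_j$ equals, respectively,

$$\frac{\ln(1+\kappa x_j^\delta g_j)}{\delta},\qquad\eta g_j,\qquad\frac{\ln(1+(\alpha-1)\eta g_j)}{\alpha-1}.$$

For $|y|\le\frac14$ we have $\frac23|y|\le|\ln(1+y)|\le\frac43|y|$. So whenever $x\le\mathbf 1$, the number $\ln t_j$ has the sign of $-g_j$, and

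$$\tfrac\gamma2\,x_j^\delta|g_j|\le|\ln t_j|\le\gamma|g_j|.\tag{7}$$

**Feasibility.** We separate heavy and light coordinates, as in [DFO]. Suppose $x$ is feasible, and fix a row $i$. If $(Ax)_i\le e^{-\gamma}$, then $(Ax^+)_i\le1$ by (7).

Otherwise $(Ax)_i^q\ge\frac12$. Call $j$ heavy if $A_{ij}x_j\ge\frac1{8n}$. A heavy $j$ has $x_j\ge\frac1{8n\rho}$, hence $x_j^\delta\ge\frac12$ and $r_j\ge\frac C2(8n\rho)^{-\alpha}\ge2$. By (7), $t_j\le e^{-\gamma/4}$.

The light coordinates carry load at most $\frac18$, and the heavy ones carry at least $\frac34$. So the load changes by at most
$$\tfrac18(e^\gamma-1)-\tfrac34(1-e^{-\gamma/4})\le0.$$
By induction, all iterates are feasible.

**Descent.** Define

$$P(x)=\frac Cp\sum_i(Ax)_i^p,\qquad\Phi=P-f,\qquad Q(x)=\sum_jx_j^{1-\alpha}(r_j-1)g_j.$$

Every term of $Q$ is nonnegative. By (5),

$$\Phi(x^+)-\Phi(x)\le\sum_jx_j^{1-\alpha}\int_1^{t_j}(r_js^{q+\alpha}-1)\,s^{-\alpha}\,ds.$$

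In the integral, $s^{q+\alpha}$ lies between $1$ and $e^{-g_j/3}$. Also $r_j|e^{-g_j/3}-1|\le\frac23|r_j-1|$. This is immediate for $r_j<1$, and follows from $r_jg_j\le2(r_j-1)$ for $r_j\geq1$. So $r_js^{q+\alpha}-1$ has the sign of $r_j-1$ and at least a third of its size.

Since $|1-\alpha|\gamma\le\frac13$, we also have $|\ell(t_j)|\ge\frac12|\ln t_j|$. Together with (7), this gives

$$\Phi(x)-\Phi(x^+)\ge\frac\gamma{12}\,\big(\min_jx_j^\delta\big)\,Q(x).\tag{8}$$

**Comparison with the optimum.** Put $u=(1-\varepsilon)x^*$ and $G(x)=\Phi(x)-\Phi(u)$.

We have $W\ge1/\rho$. For $\alpha\ge1$ this follows from $x^*\le\mathbf 1$, and for $\alpha<1$ from the feasibility of $(1/\rho,0,\dots,0)$. All loads of $u$ and $x^0$ are at most $1-\varepsilon$, so

$$P(u),\,P(x^0)\le me^{-q\varepsilon/2}\le\varepsilon W.$$

Since $\alpha\varepsilon\le1$, we have $f(x^*)-f(u)\le\varepsilon(1-\varepsilon)^{-\alpha}W\le4\varepsilon W$. Thus $f(x^*)-f(x)\le G(x)+5\varepsilon W$, and it suffices to bound $G$. With $s_j=u_j/x_j$, convexity of $P$ gives

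$$G(x)\le\sum_jx_j^{1-\alpha}\big[\ell(s_j)-r_j(s_j-1)\big].\tag{9}$$

**The case $\alpha\ge1$.** First we find $B\ge1$ such that $\ell(s_j)\le B$ throughout the run. For $\alpha>1$, take $B=1/\mu$. For $\alpha=1$, the coordinate $x_j$ decreases only when $1<r_j\le Cm\rho x_j$. Hence $x_j\ge e^{-5L}$ always, and we take $B=5L$.

If $r_j<\frac12$, the bracket in (9) is at most $B+\frac12\le6B(r_j-1)g_j$. If $r_j\ge\frac12$, use $\ell(s)\le\ln s$ and maximize over $s$. The bracket is then at most

$$r_j-1-\ln r_j\le(r_j-1)^2/r_j\le2(r_j-1)g_j.$$

So $G\le6BQ$. Since $\gamma\ge\frac1{4q}$, inequality (8) gives

$$G(x^+)\le\Big(1-\frac1{288qB}\Big)G(x).$$

Because $x^0\ge x^*/(2n\rho)$, the initial value satisfies $G(x^0)\le W\big(\varepsilon-\ell(\frac1{2n\rho})\big)$.

- For $\alpha=1$ this is at most $WL$. So $G(x^K)\le WLe^{-L/(144\varepsilon)}=O(\varepsilon W)$.
- For $\alpha>1$ it is at most $W(2n\rho)^{\alpha-1}/(\alpha-1)$. So $G(x^k)\le\varepsilon W$ for all $k\ge K_0$.

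**The case $\alpha<1$.** Put $a=1-\alpha$. Using $s-1\ge\ell(s)$ in (9) gives the first inequality below. The second uses $0\le r_j-1-g_j\le(r_j-1)g_j$ and $|t_j^a-1|\le|g_j|$:

$$aG(x)\le\sum_j(r_j-1)(x_j^a-u_j^a)\le2Q(x)+\sum_jg_j\big((x_j^+)^a-u_j^a\big).$$

Now $\kappa g_j=v_j^+-v_j$ and $x_j^a=v_j^{-b}$, where $b=a/\delta\ge2/\varepsilon$. Since $s^{-b}$ is decreasing,

$$a\kappa\,G(x)\le2\kappa\,Q(x)+\sum_j\int_{v_j}^{v_j^+}(s^{-b}-u_j^a)\,ds.$$

Sum this over the iterates $x^0,\dots,x^{K-1}$. The integrals telescope. Feasibility gives $v^K\ge\mathbf 1$ and $S(x^0)\le W$, so their total is at most

$$\frac{e^{\varepsilon/4}S(x^0)}{b-1}+(e^{\varepsilon/4}-1)W\le3\varepsilon W.$$

For $k<K$ we have $v_j^k\le2+k\kappa\le4/a$, that is, $(x_j^k)^\delta\ge a/4$. Also $\gamma\ge\frac1{16q}$, and $\Phi$ decreases by at most $\varepsilon W+W/a\le2W/a$ in total. So (8) gives $\sum_{k<K}Q(x^k)\le1536\,qW/a^2$.

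Finally, $\kappa q\le a^2\varepsilon/32$, and $G$ is nonincreasing along the iterates. Therefore

$$a\kappa K\,G(x^{K-1})\le96\varepsilon W+3\varepsilon W.$$

Since $a\kappa K\ge2$, we conclude that $G(x^{K-1})\le50\varepsilon W$. ∎
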